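\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{COR}[TEO]{Corollary}
\theoremstyle{definition}
\newtheorem{say}[TEO]{}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf{A}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\pr}{\mathscr{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Special subvarieties and CM points in the Prym locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
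We prove non-existence theorems for special subvarieties of $\A_g$
generically contained in the Prym locus, for double covers that are
\'etale or ramified at two points. If such a subvariety has a tangent
vector of rank $r>0$ with $g>52r+17$, then the covering curves carry an
extra involution, which splits the Prym varieties up to isogeny. It
follows that for $g\ge 11000$ the Prym locus generically contains no
positive-dimensional special subvariety of PEL type with a simple
member. We also obtain finiteness theorems of Coleman type. For every
$g\geq122$ only finitely many simple Pryms of dimension $g$ have
nondegenerate complex multiplication. For every prime $g\ge127$, and
for a set of $g$ of positive density, only finitely many simple Pryms
have complex multiplication at all. The main tool is a bound on the
instability of the Hodge bundle of an arbitrary family of Pryms.
\end{abstract}

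\maketitle

\section{Introduction}

We work over $\Co$. By a \emph{Prym covering of dimension $g$} we mean
a double covering $\tC\to C$ of smooth connected projective curves
which is either \'etale, with $g(C)=g+1$, or ramified at two points,
with $g(C)=g$. Its involution is denoted by $\sigma$. Its Prym variety
$P(\tC,C)$ is a principally polarized abelian variety of dimension $g$.
If $\RR_{g+1}$ and $\RR_{g,[2]}$ are the moduli spaces of the two kinds
of coverings, we thus have the Prym map
\[
 \pr:\RR_{g+1}\sqcup\RR_{g,[2]}\longrightarrow \A_g .
\]
An irreducible subvariety $Z\subset\A_g$ will be called
\emph{generically contained in the Prym locus} if the points of $Z$
that lie in the image of $\pr$ are Zariski dense in $Z$.

The Coleman--Oort conjecture predicts that in large genus no special
subvariety of positive dimension is generically contained in the
Torelli locus, see \cite{MO}. Equivalently, by the Andr\'e--Oort
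theorem \cite{Ts}, there are finitely many CM Jacobians in each large
genus. Colombo, Frediani, Ghigi and Penegini \cite{CFGP} constructed
Shimura curves of PEL type in the Prym locus for $g\le12$, and asked
whether special subvarieties generically contained in the Prym locus
exist for large $g$. (Their definition asks that $Z$ lie in the closure
of the image of $\pr$, meet the image, and contain an irreducible
principally polarized abelian variety. We ask for density because the
image is only constructible. We do not need irreducibility.)

Further examples appear in \cite{FGM}. In the negative direction,
Colombo and Frediani \cite{CF1,CF2} used the second fundamental form to
bound the dimension of totally geodesic subvarieties by a linear
function of $g$, and Mohajer \cite{Moh} treated families of abelian
covers of the line. For Jacobians much more is known. Chen, Lu and Zuo
\cite{CLZ} excluded many Shimura varieties by means of slope
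inequalities, and a recent preprint of J.~Chen \cite{Chen} proves the
Coleman--Oort conjecture for $g\ge1000$. These arguments use the whole
cohomology of the curve. They do not apply to Pryms, since a condition
on $P(\tC,C)$ says nothing a priori about $J(C)$, which may even
degenerate where the Prym variety does not.

In this paper we exclude large classes of special subvarieties, of any
dimension, compact or not, with no assumption on the curves. One kind
of covering has to be set apart. We say that $\tC\to C$ is of
\emph{Klein type} if $\sigma$ belongs to a Klein four-group
$\{1,\sigma,\tau_1,\tau_2\}$ of automorphisms of $\tC$. In this case we
put
\[
 C_i=\tC/\langle\tau_i\rangle,\qquad
 B=\tC/\langle\tau_1,\tau_2\rangle,\qquad P_i=P(C_i,B).
\]
Then $\tC$ is the normalization of $C_1\times_BC_2$, and $P(\tC,C)$ is
isogenous to $P_1\times P_2$. A tangent vector to the Siegel space
$\HH_g$ is a symmetric $g\times g$ matrix, so it has a rank. Our main
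result is the following.

\begin{TEO}\label{main}
Let $Z\subset\A_g$ be a totally geodesic subvariety, for instance a
special one, generically contained in the Prym locus. Suppose that $Z$
has a tangent vector of rank $r>0$ and that
\[
 g>52r+17 .
\]
Then every Prym covering over a general point of $Z$ is of Klein type,
with $0<\dim P_1\le 26r+6$. In particular $Z$ contains no simple
abelian variety.
\end{TEO}

For subvarieties of PEL type, the class considered in \cite{CFGP}, this
gives the next theorem.

\begin{TEO}\label{pel}
Let $g\ge11000$ and let $Z\subset\A_g$ be a special subvariety of PEL
type, of positive dimension, generically contained in the Prym locus.
Then $Z$ contains no simple abelian variety. More precisely, either the
coverings over its general point are of Klein type with
$0<\dim P_1<g/2$, or its very general member has a simple isogeny
factor of multiplicity greater than $g/11000$.
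\end{TEO}

The \emph{defect} of a CM abelian variety of dimension $g$ is $g$ minus
the dimension of its Hodge group. The variety is \emph{nondegenerate}
if its defect is zero. We prove the following cases of Coleman's
conjecture for Pryms.

\begin{TEO}\label{cm}
\begin{enumerate}
\item For each $g$, the image of $\pr$ contains only finitely many
simple CM abelian varieties whose defect $c$ satisfies $g>104c+121$. In
particular, for $g\ge122$ it contains only finitely many nondegenerate
simple ones.
\item If $g\ge127$ is prime, the image of $\pr$ contains only finitely
many simple CM abelian varieties.
\item The conclusion of \textup{(2)} also holds if $g>1$ has no prime
factor less than $240$ and $2g$ is not divisible by any $\binom nk$
with $3\le k\le n/2$. These $g$ form a set of positive lower density.
\end{enumerate}
\end{TEO}

The Klein case cannot be removed from Theorem \ref{main}. For Shimura
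curves of small rank it turns the question into a problem about
individual CM abelian varieties.

\begin{TEO}\label{curves}
Let $Z\subset\A_g$ be a Shimura curve generically contained in the Prym
locus, whose non-zero tangent vectors have rank $r$, with $g>52r+17$.
Then $Z$ comes from a family of coverings of Klein type in which
$g(C_1)\le 6r+1$, the covering $C_2\to B$ is fixed, and $P_2$ has
complex multiplication. Conversely, a double covering of an elliptic
curve with CM Prym variety of dimension $g-1\ge2$ yields such a curve,
with $r=1$ and with irreducible general member.
\end{TEO}

These results do not settle the question of \cite{CFGP} completely. Two
cases remain open: the families of Klein type, and the special
subvarieties all of whose non-zero tangent vectors have rank at least
$(g-17)/52$. We return to them in section \ref{sec:ex}.

Let us describe the method. For a family $P$ of abelian varieties over
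a curve, let $\lambda(P)$ be the degree of the Hodge bundle and
$\mu(P)$ its maximal slope. If $P$ is not isotrivial, put
$\varrho(P)=\lambda(P)/\mu(P)$. This number lies between $1$ and
$\dim P$, and it is small when the Hodge bundle is very unstable. The
heart of the paper is a statement about all families of Pryms.

\begin{TEO}\label{ineq}
Consider a family of Prym coverings of dimension $g$ over a curve,
whose family $P$ of Prym varieties is not isotrivial, and let
$\varrho=\varrho(P)$. If $g>52\varrho+17$, then after a finite base
change the family is of Klein type, with $g(B)\le4\varrho+1$ and
$0<\dim P_1\le 26\varrho+6$.
\end{TEO}

Comparing the Noether formulas for $\tC$ and $C$, we find that when
$\varrho/g$ is small the slope of the family $C$ cannot be much larger
than $4$. This forces $C$ to be a double covering of a curve $B$ of
small genus. If the tower $\tC\to C\to B$ is not Galois, the bigonal
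construction exhibits $P$ as a factor of small codimension in another
Jacobian, and this is incompatible with $\varrho/g$ being small. To
deduce Theorem \ref{main} we need curves in $Z$ on which $\varrho$ is
at most about $r$. Although $Z$ need not contain any totally geodesic
algebraic curve, we produce such curves as complete intersections in an
auxiliary fibre bundle over $Z$.

Several ingredients are borrowed. The slope estimates rest on Xiao's
method \cite{Xiao}, on its combination with the second multiplication
map, due to Lu and Zuo \cite{LZ}, and on a theorem of Cornalba and
Stoppino \cite{CS}. The comparison of Noether formulas is close to the
computation of the Prym Hodge class in \cite{FL}. The isogeny in the
bigonal construction goes back to Pantazis \cite{Pan}. The auxiliary
bundle is a version of Mok's characteristic bundle \cite{Mok}. We do
not use the results of \cite{Chen}.

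The paper is organized as follows.

In section \ref{sec:special} we construct the curves just mentioned and
we estimate the ranks of tangent vectors to special subvarieties.

In section \ref{sec:slope} we collect the inequalities for families of
curves.

In section \ref{sec:prym} we prove Theorem \ref{ineq}.

In section \ref{sec:proofs} we prove Theorems \ref{main}, \ref{pel},
\ref{cm} and the first half of Theorem \ref{curves}.

In section \ref{sec:ex} we describe the examples that give its second
half.

\section{Special subvarieties of $\A_g$}\label{sec:special}

\begin{say}\label{hodge}
Let $P$ be an abelian scheme over a dense open subset of a smooth
projective curve $T$. After a finite base change it has semistable
reduction, and its Hodge bundle $E(P)$ on $T$ is the canonical
extension of $H^{1,0}$. This bundle is nef. It depends only on the
rational variation of Hodge structure, it is additive in products, and
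it commutes with further base change. Its degree $\lambda(P)$ vanishes
exactly when $P$ is isotrivial. A base change multiplies $\lambda(P)$
and the maximal slope $\mu(P)$ by its degree, so it does not affect
$\varrho(P)$. We will make finite base changes freely.
\end{say}

\begin{say}\label{tg}
A point $x\in\HH_g$ defines a polarized Hodge structure
$V_\Co=E_x\oplus\bar E_x$ on $V=\Q^{2g}$, with $E_x=H^{1,0}$. A
\emph{totally geodesic subvariety} $Z\subset\A_g$ is an irreducible
closed algebraic subvariety which is the image of a totally geodesic
complex submanifold $\DD\subset\HH_g$. By a tangent vector to $Z$ we
mean one to $\DD$. By \cite[Thm.~4.3]{Moo}, $\DD$ is an orbit of
$H(\R)^+$, for a connected semisimple $\Q$-subgroup $H\subset\Sp(V)$
whose Lie algebra $\hh\subset\mathfrak{sp}(V)\cong S^2V$ is a Hodge
substructure at each $x\in \DD$. Moreover $Z$ is special if and only if
it contains a CM point. We have $T_x\DD=\hh_x^{-1,1}$. An element $v$
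of this space maps $E_x$ to $\bar E_x$ and kills $\bar E_x$, and its
rank as a tangent vector is its rank as an endomorphism of $V_\Co$.

Let $Y$ be the quotient of $\DD$ by a neat congruence subgroup of
$H(\Q)^+\cap\Sp(2g,\mathbb Z)$. It is a smooth quasi-projective
variety, finite over $Z$, which carries an abelian scheme with Hodge
bundle $E$. The spaces $\hh_x^{1,-1}=\hh_\Co\cap S^2E_x$ form a
subbundle $N\subset S^2E$, which is algebraic by \cite{De70}. Let
$\bar Y$ be a smooth projective compactification with normal crossing
boundary. The canonical extension of $E$ to $\bar Y$ is nef \cite{Ka}
and has big determinant. In its local frames the Hodge metric and its
inverse grow at most like powers of logarithms along the boundary
\cite{CKS}.
\end{say}

\begin{PROP}\label{mok}
Let $Z$ be a totally geodesic subvariety with a tangent vector of rank
$r>0$. Let $Z^0\subset Z$ be a dense Zariski open subset and let
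$\varepsilon>0$. Then there is a non-isotrivial family $P$ over a
curve, whose general member lies in $Z^0$, such that
$\varrho(P)<r+\varepsilon$.
\end{PROP}

\begin{proof}
\emph{Step 1: the auxiliary bundle.} Complex conjugation exchanges
$T_x\DD$ and $N_x$ and preserves ranks. We may therefore assume that
$r$ is the least rank of a non-zero element of $N$. In the bundle
$\PP(N)$ of lines, the tensors of rank $r$ then form a closed algebraic
subset.

Fix $x\in\DD$. The formula $E_{x(z)}=(1+z)E_x$, with $z$ near $0$ in
$\hh_x^{-1,1}$, gives holomorphic coordinates on $\DD$ around $x$. As
$1+z=\exp z\in H(\Co)$, this operator carries $N_x$ to $N_{x(z)}$ and
preserves ranks. In the resulting local trivialization of $\PP(N)$ the
locus of rank $r$ is a product, and so are its iterated singular loci.
Let $S$ be a connected component of the last non-empty one. Then $S$ is
a smooth variety, proper and surjective over $Y$, and it is a product
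in each of these trivializations.

On $S$ the image of the tautological tensor is a subbundle $F\subset E$
of rank $r$. Put
\[
 \Lambda=\det E,\qquad L=\det (E/F).
\]
The determinant of the tensor is an isomorphism
$\OO(-r)\cong(\det F)^{2}$. Hence $L$ is ample on the fibres of
$S\to Y$. Choose a smooth projective compactification $\bar S$ of $S$
that maps to $\bar Y$ and on which $F$ extends to a subbundle of the
canonical extension of $E$. The extended bundles $L$ and $\Lambda$ are
nef. If $n=\dim S$ and $m=\dim Y$, then
$(L+\Lambda)^n\ge L^{n-m}\Lambda^m>0$. So $L+\Lambda$ is big.

\emph{Step 2: $L$ is not big.} Let $\partial$ be the pull-back of the
boundary divisor of $\bar Y$. Its support is $\bar S\setminus S$,
because $S$ is proper over $Y$. If $L$ were big, then for some $k>0$
there would be a non-zero section $s$ of $L^k\otimes\Lambda^{-1}$
vanishing along $\partial$. By logarithmic growth its Hodge norm tends
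to zero at the boundary. Thus $|s|$ attains a positive maximum at some
point $(x,[\nu])\in S$.

Put $v=\bar\nu\in T_x\DD$. Up to sign $v$ is the adjoint of $\nu$, so
the kernel of $v|_{E_x}$ is the orthogonal complement of the fibre
$F_0$ of $F$ at our point. In the trivialization of Step 1, the disc
$t\mapsto(tv,[\nu])$ lies in $S$. Along it the fibres of $E$ and $F$
are $(1+tv)E_x$ and $(1+tv)F_0$, and the Hodge norm is
\[
 |(1+tv)e|^2=|e|^2-|t|^2|ve|^2,\qquad e\in E_x .
\]
The natural frames of $\det E$ and $\det F$ therefore have the same
squared norm $\phi(t)=\det(1-|t|^2v^*v)$. Hence
$|s|^2=|f(t)|^2/\phi(t)$ with $f$ holomorphic. Since $\phi(0)=1$ and
$\phi(t)<1$ for small $t\ne0$, we get $|f(t)|<|f(0)|$ for these $t$.
This contradicts the maximum principle.

\emph{Step 3: the curves.} Fix an ample divisor $M$ on $\bar S$, and
let $j$ be the largest integer with $L^jM^{n-j}>0$. By Step 2, $j<n$.
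For rational $u>0$ let $T$ be a general complete intersection of $n-1$
divisors in a very ample multiple of $L+uM$. It is a smooth connected
curve which meets the preimage of $Z^0$ in $S$. As $u\to0$,
\[
 \frac{L\cdot T}{M\cdot T}
 =\frac{L\,(L+uM)^{n-1}}{M\,(L+uM)^{n-1}}\longrightarrow0,
\]
since the numerator is $O(u^{n-j})$ and the denominator has order
exactly $u^{n-1-j}$. As $L+\Lambda$ is big, there is $c>0$ independent
of $u$ with $(L+\Lambda)\cdot T\ge c\,M\cdot T$. Thus
$\Lambda\cdot T>0$ for small $u$, and $L\cdot T/\Lambda\cdot T\to0$.
The family $P$ induced on $T$ satisfies $\lambda(P)=\Lambda\cdot T$ and
$r\mu(P)\ge\deg F|_T=\Lambda\cdot T-L\cdot T$. The result follows.
\end{proof}

The next three lemmas provide tangent vectors of small rank. Recall
that a special subvariety of \emph{PEL type} is the image of a
connected component $\DD$ of the locus in $\HH_g$ where a given
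endomorphism algebra $D=\End_\Q(A)$ acts by Hodge endomorphisms. Its
very general member has endomorphism algebra $D$, and $T_x\DD$ consists
of the elements of $T_x\HH_g$ that commute with $D$.

\begin{LEM}\label{rankpel}
Let $Z$ be of PEL type and of positive dimension. Assume that the
simple isogeny factors of its very general member have multiplicity at
most $k$, where $k\le g/4$. Then $Z$ has a non-zero tangent vector of
rank at most $2\sqrt{kg}$.
\end{LEM}

\begin{proof}
Write the very general member up to isogeny as $\prod A_i^{k_i}$, and
let $e_i^2$ be the dimension of $\End_\Q(A_i)$ over its centre. The
irreducible $D\otimes\Co$-modules have dimensions $k_ie_i$. By Albert's
classification, either $e_i\le2$ or $e_i^2\le\dim A_i$. In both cases
$k_ie_i\le\sqrt{kg}$.

Since $D$ is stable under the Rosati involution, $E_x$ is an orthogonal
sum of irreducible $D\otimes \Co$-modules $E_j$. Consider the compact
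torus acting by a scalar $t_j$ on $E_j$ and by $\bar t_j$ on
$\bar E_j$. It preserves the polarization and the Hodge structure and
commutes with $D$, so it acts on $T_x\DD\subset S^2E_x^*$. A weight
vector is a symmetric form supported on some $E_j+E_l$. Its rank is at
most $2\sqrt{kg}$.
\end{proof}

\begin{LEM}\label{rankcm}
A special subvariety of positive dimension through a CM point of defect
$c$ has a non-zero tangent vector of rank at most $2c+2$.
\end{LEM}

\begin{proof}
Let $x\in\DD$ be the CM point. Its Hodge group is a torus of dimension
$g-c$. Diagonalize its action on $E_x$, with characters
$\chi_1,\dots,\chi_g$. These span a $\Q$-vector space of dimension
$g-c$. The torus fixes $x$ and lies in the generic Mumford--Tate group
of the subvariety, so it acts on $T_x\DD$.

Let $v=(v_{ij})$ be a weight vector, of rank $r$. There is a character
$\alpha$ such that $\chi_i+\chi_j=\alpha$ whenever $v_{ij}\neq0$. Being
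symmetric, $v$ has a non-zero principal minor of order $r$. Thus there
are a set $I$ of $r$ indices and a permutation $\pi$ of $I$ with
$\chi_i+\chi_{\pi(i)}=\alpha$ for all $i\in I$. Modulo $\alpha$, the
characters in one cycle of $\pi$ agree up to sign, and those at fixed
points of $\pi$ vanish. So the $\chi_i$ with $i\in I$ span a space of
dimension at most $1+r/2$. Hence $g-c\le(g-r)+1+r/2$.
\end{proof}

\begin{LEM}\label{rankdim}
Let $g$ be as in Theorem \ref{cm}\textup{(3)}. A special subvariety of
$\A_g$ of positive dimension through a simple CM point has a non-zero
tangent vector of rank less than $g/60$.
\end{LEM}

\begin{proof}
Let $G$ be the generic Mumford--Tate group. Since one member is simple,
$V$ is irreducible over $\Q$ as a $G$-module. So the irreducible
constituents of $V_\Co$ are Galois conjugate, and their common
dimension divides $2g$. Take a non-compact simple factor $H_1$ of
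$G^{\mathrm{der}}_\R$ and a root vector $v\in T_x\DD$ for a long root
of $H_1$. Suppose that $v$ has rank at least $g/60$. Then some
irreducible $H_1$-submodule $W\subset V_\Co$ satisfies
\begin{equation}\label{ratio}
 \frac{\operatorname{rank}(v|_W)}{\dim W}\ge\frac1{120}.
\end{equation}
The constituents of $V_\Co$ are tensor products of representations of
the factors of $G$. Hence $\dim W$ divides $2g$.

By Satake's classification (\cite{Sa}, \cite[1.3.9]{De79}), $W$ is one
of the following: $\bigwedge^k\Co^n$ or its dual for $\SL_n$, with
$k\le n/2$; the standard representation $\Co^n$ of a symplectic or
orthogonal group; a spin or half-spin representation. In the first case
$k\le2$ by the hypothesis on $g$, and the left side of \eqref{ratio} is
$k(n-k)/(n(n-1))\le 2/n$. In the second case it is also at most $2/n$.
So $n\le 240$ in both. In the third case $\dim W$ is a power of $2$.
Thus all the prime factors of $\dim W$ are less than $240$, which
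forces $\dim W=2$ and $H_1\cong\SL_2$.

As the Hodge structure has weight one, $V_\Co$ is a sum of standard and
trivial $H_1$-modules. The same holds for the Galois conjugates
$H_1,\dots,H_d$ of $H_1$. On each irreducible $G$-constituent at least
one of these groups acts non-trivially, by conjugacy. At most one does,
because $4\nmid 2g$. So $V_\Co$ is the direct sum of the parts moved by
the $H_i$, each of dimension $2g/d$, and $v$ has rank $g/d$. Then
$d\mid g$ and $d\le60$, so $d=1$. Hence $H_1$ is defined over $\Q$ and
$v$ has rank $g$. The eigenspaces of $[v,\bar v]$ are then $E_x$ and
$\bar E_x$, so the Hodge circle lies in $H_1$ at every point of $\DD$.
The Hodge group of a CM point is thus one-dimensional, and the abelian
variety is isogenous to a power of an elliptic curve. This contradicts
simplicity.
\end{proof}

\section{Inequalities for families of curves}\label{sec:slope}

\begin{say}
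Let $X$ be a family of smooth curves of genus $h\ge2$ over an open
subset of $T$. After a base change it has a stable model
$f:\mathcal X\to T$. The relative dualizing sheaf $\omega_X$ is nef. We
write $\lambda(X)$ and $\mu(X)$ for the invariants of the Jacobian, and
$\delta(X)$ for the number of nodes of the fibres, a node $xy=t^m$
being counted $m$ times. The formulas of Noether and Riemann--Roch read
\begin{equation}\label{noether}
 \omega_X^2=12\lambda(X)-\delta(X),\qquad
 \deg f_*\omega_X^{\otimes2}=\omega_X^2+\lambda(X).
\end{equation}

Let $E_1\subset\dots\subset E_n=f_*\omega_X$ be the Harder--Narasimhan
filtration, with ranks $r_i$ and slopes $\mu_1>\dots>\mu_n\ge0$. Put
$\mu_{n+1}=0$, so that $\lambda(X)=\sum r_i(\mu_i-\mu_{i+1})$. Let
$d_i$ be the degree of the moving part of the linear system that $E_i$
cuts on the generic fibre. Xiao's inequality \cite[Lemmas 2, 3]{Xiao},
applied to the whole filtration and to $E_1$ alone, gives
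\begin{gather}
 \omega_X^2\ge2\sum_i d_i(\mu_i-\mu_{i+1}),\label{xiao1}\\
 \omega_X^2\ge(2h-2)\,\mu(X).\label{xiao2}
\end{gather}
Finally, if the geometric generic fibre is a double covering of a curve
of genus $\gamma$ and $h>4\gamma+1$, then by \cite[Thm.~3.1]{CS}
\begin{equation}\label{cs}
 4(h-1)\,\lambda(X)\le(h-\gamma)\,\omega_X^2 .
\end{equation}
\end{say}

\begin{LEM}\label{factor}
Suppose that the Jacobian of a family of curves $X$ is isogenous to
$P\times P'$, with $\dim P=p\ge1$ and $\dim P'=q$. Then
\[
 (p-1-5q)\,\mu(X)\le6\lambda(P).
\]
In particular, if $P$ is not isotrivial then $p\le6\varrho(P)+5q+1$.
\end{LEM}

\begin{proof}
We may assume $p+q\ge2$. We have $\lambda(P')\le q\mu(X)$, so
\eqref{xiao2} and \eqref{noether} give
\[
 2(p+q-1)\mu(X)\le\omega_X^2\le12\lambda(P)+12q\mu(X).
\]
For the last assertion use $\mu(X)\ge\mu(P)$.
\end{proof}

The next lemma is a variant of the estimates in \cite{LZ}. We include
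the proof in order to have it in exactly the form needed.

\begin{LEM}\label{nondouble}
Suppose that the geometric generic fibre of $X$ is not a double
covering of a curve of genus $\gamma$ with $h>4\gamma+1$. Then
\[
 22(h-1)\,\lambda(X)\le(5h+7)\,\omega_X^2 .
\]
\end{LEM}

\begin{proof}
Let $F_i$ be the image of $S^2E_i$ in $f_*\omega_X^{\otimes2}$, let
$q_i$ be its rank, and put $F_0=0$. The sheaf $F_i/F_{i-1}$ is a
quotient of $S^2E_i$, so its degree is at least $2\mu_i(q_i-q_{i-1})$.
The generic fibre is not hyperelliptic, so $F_n$ has full rank by Max
Noether's theorem. Therefore
\begin{equation}\label{sym}
 \omega_X^2+\lambda(X)\ge2\sum_iq_i(\mu_i-\mu_{i+1}).
\end{equation}

We claim that
\begin{equation}\label{claim}
 3d_i+2q_i\ge12(r_i-1).
\end{equation}
Drop the index $i$ and assume $r\ge2$, the case $r=1$ being trivial.
The linear system maps the geometric generic fibre, with some degree
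$e$, onto a nondegenerate curve in $\PP^{r-1}$ of degree $k=d/e$ and
geometric genus $\gamma$. Put $m=\min(\gamma,r-2)$. Riemann--Roch and
Clifford's theorem give $k\ge r-1+m$. Castelnuovo's lemma
\cite[III.2]{ACGH} gives
\[
 q\ge r+\min(k,2r-3)\ge2r-1+m .
\]
If $e=1$, then $m=r-2$ and $d\ge2r-2$ by Clifford's theorem, so
\eqref{claim} holds. If $e\ge3$, then $3d+2q\ge9(r-1)+2(2r-1)$, which
is enough. If $e=2$, then $4\gamma\ge h-1\geq r-2$ by hypothesis. So
$4m\ge r-2$ and $3d+2q\ge10r-8+8m\ge12r-12$. The claim is proved.

Adding three times \eqref{xiao1} to twice \eqref{sym} we obtain
\[
 5\omega_X^2+2\lambda(X)\ge24\sum_i(r_i-1)(\mu_i-\mu_{i+1})
 =24\lambda(X)-24\mu(X).
\]
It remains to bound $\mu(X)$ by \eqref{xiao2}.
\end{proof}

\section{Families of Prym varieties}\label{sec:prym}

In this section $\tC\to C$ is a family of Prym coverings of dimension
$g\geq 2$ over a curve, and its family $P$ of Prym varieties is not
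isotrivial. We write $\lambda,\mu,\varrho$ for the invariants of $P$
and $h\in\{g,g+1\}$ for the genus of $C$. The first lemma converts any
slope inequality for $C$ into a lower bound for $\varrho$.

\begin{LEM}\label{compare}
If $4(h-1)\lambda(C)\le a\,\omega_C^2$ for a real number $a\ge0$, then
\[
 h-1-a\le4\varrho .
\]
\end{LEM}

\begin{proof}
The involution $\sigma$ extends to the stable model
$\tilde{\mathcal C}$, and the quotient is a nodal model of $C$. Its
nodes arise in two ways. Two nodes $xy=t^m$ exchanged by $\sigma$ give
one node of the same kind. A node $xy=t^m$ at which
$\sigma(x,y)=(-x,-y)$ gives a node $x'y'=t^{2m}$. (A node whose
branches are exchanged gives a smooth point.) The stable model
$\mathcal C$ is obtained from the quotient by contractions, which do
not increase the weighted number of nodes. Thus
$\delta(C)\le2\delta(\tC)$.

Let $\pi:\tilde{\mathcal C}\to\mathcal C$ be the resulting morphism.
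Both surfaces have canonical singularities, so
$\omega_{\tC}-\pi^*\omega_C$ is effective. Both $\omega_{\tC}$ and
$\pi^*\omega_C$ are nef. Hence
$\omega_{\tC}^2\ge\omega_{\tC}\cdot\pi^*\omega_C\ge2\omega_C^2$.

Since $\lambda(\tC)=\lambda+\lambda(C)$, the two Noether formulas give
\begin{align*}
 \omega_{\tC}^2&\le12\lambda+12\lambda(C)-\tfrac12\delta(C)
 =12\lambda+6\lambda(C)+\tfrac12\omega_C^2\\
 &\le12\lambda+\Bigl(\frac{3a}{4(h-1)}+\frac14\Bigr)\omega_{\tC}^2 .
\end{align*}
That is, $(h-1-a)\,\omega_{\tC}^2\le16(h-1)\lambda$. On the other hand
$g(\tC)\ge2h-1$ and $\mu(\tC)\ge\mu$, so
$\omega_{\tC}^2\ge4(h-1)\mu$ by \eqref{xiao2}. The lemma follows.
\end{proof}

\begin{LEM}\label{bigonal}
Suppose that $C$ is a double covering of a family of curves $B$ of
genus $\gamma$, and that $\tC\to B$ is not Galois on the geometric
generic fibre. Then $g\le6\varrho+10\gamma+1$.
\end{LEM}

\begin{proof}
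After a base change, the Galois closure of $\tC\to B$ is a family of
curves $W$ with an action of the dihedral group $G$ of order $8$. Let
$z$ be the central involution. Then $\tC=W/\langle s\rangle$ and
$C=W/\langle s,z\rangle$ for a non-central involution $s$. Choose a
non-central involution $s'$ not conjugate to $s$, and put
\[
 X=W/\langle s'\rangle,\qquad B'=W/\langle s',z\rangle .
\]

Let $U$ be the two-dimensional irreducible representation of $G$ over
$\Q$. The part of $H^1(W,\Q)$ on which $z=-1$ is $U\otimes\mathbb M$,
where $\mathbb M=\operatorname{Hom}_G(U,H^1(W,\Q))$. Each of $s$ and
$s'$ fixes a line in $U$. So the variations of Hodge structure of $P$
and of $P(X,B')$ are both isomorphic to $\mathbb M$. Hence $J(X)$ is
isogenous to $P\times J(B')$.

Next we bound the genus of $B'$. Let $b$ be a branch point of
$B'\to B$. The inertia groups of $W\to B$ over $b$ are not contained in
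$\langle s',z\rangle$. So they are either cyclic of order $4$, or
conjugate to $\langle s\rangle$ and hence to $\langle sz\rangle$. In
both cases some point of $W$ over $b$ is fixed by $z$ or by $sz$, and
its image in $\tC$ is a fixed point of $\sigma$. As $\sigma$ has at
most two fixed points, $B'\to B$ has at most two branch points.
Therefore $g(B')\le2\gamma$, and we conclude by Lemma \ref{factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Recall that $\varrho\ge1$ and $h\ge g>52\varrho+17$. Suppose that $C$
satisfies the hypothesis of Lemma \ref{nondouble}. Then Lemma
\ref{compare} applies with $a=2(5h+7)/11$ and gives
$h\le44\varrho+25\le52\varrho+17$, a contradiction.

So, after a base change, $C$ is a double covering of a family $B$ of
genus $\gamma$ with $h>4\gamma+1$. By \eqref{cs}, Lemma \ref{compare}
applies with $a=h-\gamma$. It gives
\[
 \gamma\le4\varrho+1 .
\]
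If $\tC\to B$ is not Galois, Lemma \ref{bigonal} gives
$g\le46\varrho+11$, again a contradiction. If it is cyclic of order
$4$, then it is totally ramified over every branch point of $C\to B$.
There are then at most two such points, so $h\le2\gamma$, which is
impossible.

Hence the family is of Klein type. Since $P$ is isogenous to
$P_1\times P_2$, we can number the factors so that $\dim P_1>0$ and
$\mu(P_1)=\mu$. Then $\varrho(P_1)\le\varrho$, and Lemma \ref{factor}
applied to $C_1$ gives
\[
 \dim P_1\le6\varrho+5\gamma+1\le26\varrho+6. \qedhere
\]
\end{proof}

When the Hodge bundle has a large flat summand we can say more. The
following is an analogue for Pryms of Xiao's bound \cite{Xiao} on the
fixed part of a family of Jacobians.

\begin{COR}\label{flat}
Suppose that $E(P)$ has a direct summand of degree $0$ and rank $g-r$,
with $g>52r+17$. Then, after a finite base change, the family is of
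Klein type, the covering $C_2\to B$ is constant, and $g(C_1)\le6r+1$.
\end{COR}

\begin{proof}
As $E(P)$ is nef, the part of its Harder--Narasimhan filtration with
positive slopes has rank at most $r$. The same is true for its direct
summands. So $\varrho(P')\le r$ for every non-isotrivial isogeny factor
$P'$ of $P$. By Theorem \ref{ineq} the family is of Klein type, with
$\gamma=g(B)\le4r+1$ and
\[
 \dim P_2\ge g-26r-6>26r+6\ge 6r+5\gamma+1 .
\]
Apply Lemma \ref{factor} to $C_2$. Its second assertion shows that
$P_2$ is isotrivial, and then its first assertion gives $\mu(C_2)=0$.
Thus $C_2$ is isotrivial. Since its genus is at least $2$, the covering
$C_2\to B$ becomes constant after a base change. Now
$\lambda(C_1)=\lambda$ and $\mu(C_1)=\mu$. If $g(C_1)\geq2$, then
\eqref{xiao2} and \eqref{noether} give $g(C_1)-1\le6\varrho\le6r$.
\end{proof}

\section{Special subvarieties in the Prym locus}\label{sec:proofs}

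\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathsf U\subset\RR_{g+1}\sqcup\RR_{g,[2]}$ be the complement of
the locus of coverings of Klein type with $0<\dim P_1\le26r+6$. It is
constructible. We must show that $Z\cap\pr(\mathsf U)$ is not dense in
$Z$. If it is dense, it contains a dense open subset $Z^0$. By
Proposition \ref{mok} there is a non-isotrivial family $P$ over a
curve, with general member in $Z^0$ and with $\varrho(P)<r+1/52$. After
a finite base change and the removal of finitely many points, $P$ is
the family of Prym varieties of a family of coverings in $\mathsf U$.
We have
\[
 g\ge52r+18>52\varrho(P)+17,\qquad 26\varrho(P)+6<26r+7 .
\]
By Theorem \ref{ineq} the general covering of the family is not in
$\mathsf U$, a contradiction.

Since $0<\dim P_1<g$, the involution $\tau_1$ induces on the general
member of $Z$ an involution, different from $\pm1$, that preserves the
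polarization. The existence of such an involution is a closed condition
in $\A_g$. So no member of $Z$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pel}]
If the very general member has a factor of multiplicity greater than
$g/11000\ge1$, then $D$ is not a division algebra and no member of $Z$
is simple. Otherwise Lemma \ref{rankpel} gives a non-zero tangent
vector of rank $r\le2g/\sqrt{11000}$. Then $52r+17<0.992\,g+17<g$, and
Theorem \ref{main} applies. Note that $26r+6<g/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cm}]
Suppose that one of the sets of CM points in the statement is infinite.
Its Zariski closure has an irreducible component $Z$ of positive
dimension, in which these points are dense. So $Z$ is generically
contained in the Prym locus, and it is special by the Andr\'e--Oort
theorem for $\A_g$ \cite{Ts}. As $Z$ contains simple abelian varieties,
Theorem \ref{main} shows that the rank $r$ of each of its non-zero
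tangent vectors satisfies
\begin{equation}\label{last}
 g\le52r+17 .
\end{equation}

In case (1), Lemma \ref{rankcm} and \eqref{last} give $g\le104c+121$, a
contradiction. Case (2) follows from (1), because a simple CM abelian
variety of prime dimension is nondegenerate, by a theorem of Tankeev
and Ribet (see \cite{Ya}). In case (3), Lemma \ref{rankdim} and
\eqref{last} give $g<52g/60+17$, hence $g<128$, whereas $g>240$.

It remains to check the assertion on density. The integers with no
prime factor less than $240$ have density at least
$\prod_{j=2}^{240}(1-1/j)=1/240$. Let $g$ be such an integer, and
suppose that $\binom nk$ divides $2g$, with $3\le k\le n/2$. Then
$n>240$, since otherwise $\binom nk$ would divide $2$. So the integers
excluded in this way have upper density at most
\[
 \sum_{n>240}\ \sum_{3\le k\le n/2}\frac{2}{\binom nk}
 \le\sum_{n>240}\Bigl(\frac2{\binom n3}+\frac n{\binom n4}\Bigr)
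 <\frac1{1000}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{curves}]
Choose a family of Prym coverings over a curve that dominates $Z$. In
the notation of \ref{tg}, the non-compact factor of $H_\R$ is
$\SL_2(\R)$, and $V_\R$ is the sum of $r$ standard representations and
a trivial one \cite{Sa}. The trivial part defines a unitary variation
of Hodge structure, whose Hodge bundle has rank $g-r$ and degree $0$.
So Corollary \ref{flat} applies. The fixed abelian variety $P_2$ is an
isogeny factor of every member of $Z$. Since $Z$ contains CM points,
$P_2$ has complex multiplication.
\end{proof}

\section{Examples in the Prym locus}\label{sec:ex}

\begin{say}\label{biell}
We show that the Klein case of Theorem \ref{main} occurs in every large
dimension, and we complete the proof of Theorem \ref{curves}. The
coverings are among the bielliptic ones studied by Naranjo \cite{Na}.
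The device of fixing an isogeny factor is used for Jacobians in
\cite{FGS}.

Let $g\ge3$. Fix an elliptic curve $B$ and a double covering
$C_2\to B$ branched at $2g-2$ points, so that $\dim P_2=g-1$. Let
$C_{1,t}\to B$ be a double covering branched at two further points
$b_0$ and $t$, with $b_0$ fixed and $t$ varying. Put
\[
 \tC_t=C_{1,t}\times_BC_2,\qquad C_t=\tC_t/\langle\sigma\rangle,
\]
where $\sigma$ is the product of the two involutions. As the branch
loci are disjoint, $\tC_t$ is smooth and $\sigma$ acts freely. The
curve $C_t$ is bielliptic of genus $g+1\ge4$, so it is not
hyperelliptic by the Castelnuovo--Severi inequality. By
\cite[p.~344]{Mu}, $P(\tC_t,C_t)$ is irreducible as a principally
polarized abelian variety.

A curve of genus $2$ has finitely many involutions, so the curves
$C_{1,t}$ vary in moduli. Hence so do the elliptic curves $P_{1,t}$.
The isogeny $P_{1,t}\times P_2\to P(\tC_t,C_t)$ shows that the periods
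of the Pryms fill an open subset of a translate of
$\HH_1\times\{\mathrm{point}\}\subset\HH_g$ by a rational symplectic
similitude. The closure of the family in $\A_g$ is therefore a totally
geodesic curve with $r=1$. It contains a CM point, and so is special,
exactly when $P_2$ has complex multiplication.
\end{say}

\begin{say}
By \ref{biell}, a negative answer to the whole question of \cite{CFGP}
would imply that CM Prym varieties of double coverings of elliptic
curves have bounded dimension. We do not know whether this is true.
Theorem \ref{curves} gives a partial converse: for fixed $r$, Shimura
curves of rank $r$ can exist for arbitrarily large $g$ only if there
are CM Prym varieties of unbounded dimension over base curves of
bounded genus.

The other case left open is that of large rank. It includes the Shimura
curves of Mumford type, for which $r=g$, and the subvarieties whose
members are isogenous to high powers of the members of a fixed Shimura
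family. Theorem \ref{ineq} gives no information on these.
\end{say}

\end{document}
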